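\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\QED}{\rule{0.4em}{2ex}}
\newenvironment{pff}{{\emph{Proof:}}}{\QED\par\medskip}

\newcommand{\C}{{\mathbf{C}}}
\newcommand{\Prim}{{\mathrm{Prim}}}
\newcommand{\Cb}{C_{\mathrm{b}}}
\newcommand{\rshd}{recursive subhomogeneous decomposition}

\title[Characterizing recursive subhomogeneous algebras]{A short proof
of the characterization of recursive subhomogeneous algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\setcounter{section}{-1}

\begin{abstract}
Phillips showed that a separable unital subhomogeneous C*-algebra is
recursive subhomogeneous exactly when its associated matrix bundles have
finite type, and that the base spaces can be given dimension at most $d$
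exactly when the spaces of irreducible representations of each fixed
size have dimension at most $d$.
We give a short proof of both statements.
By cutting the spectrum into trivial pieces before compactifying it,
we avoid extending any bundle to a compactification,
which is the main work in the original proof.
The argument also shows that $N (d + 1)$ base spaces suffice when the
irreducible representations have dimension at most $N$.
\end{abstract}

\maketitle

\section{Introduction}

Recursive subhomogeneous algebras are the C*-algebras assembled from
finitely many algebras $C (X, M_n)$ by pullbacks along restriction maps.
Phillips introduced them in \cite{Ph}, where he used this structure to
prove comparison and cancellation results by induction.
They are widely applicable because of the main theorem of that paper,
which recognizes them from their irreducible representations.
See \cite{Wn} and \cite{NW} for two of its uses.

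The theorem has two forms, Theorems~2.15 and~2.16 of \cite{Ph}.
Let $A$ be a separable unital C*-algebra, and write $\Prim_n (A)$ for the
space of kernels of its $n$-dimensional irreducible representations.
Then:
\begin{itemize}
\item
$A$ has a \rshd\ with matrix sizes at most $N$ if and only if its
irreducible representations have dimension at most $N$ and the canonical
$M_n$-bundle over each $\Prim_n (A)$ has finite type.
\item
$A$ has such a decomposition with base spaces of dimension at most $d$
if and only if its irreducible representations have dimension at most
$N$ and each $\Prim_n (A)$ has dimension at most $d$.
\end{itemize}
In either case the base spaces can be taken to be second countable.
The purpose of this paper is to give a simpler proof of all of this
(Theorems~\ref{FT} and~\ref{FD} below).

The proof in \cite{Ph} first extends the bundle over $\Prim_n (A)$ to the
Stone-\v{C}ech compactification.
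This takes Lemmas~2.3--2.8 and Proposition~2.9 there, and involves
approximation by finite complexes, tensor product inverses of vector
bundles, fields of conditional expectations, and semiprojectivity.
The extended bundle is then pushed down to a metrizable compactification
of the right dimension (Lemma~2.10) and used to form a pullback
(Lemma~2.11).
Finally it is cut into trivial pieces (Proposition~1.7).

We cut first and compactify afterwards.
Over a trivial piece, the elements of $A$ are just bounded matrix valued
functions, so only functions have to be extended.
Each piece is compactified on its own, with no compatibility to arrange
between different pieces.
Moreover, the pieces need only be locally closed.
In the finite dimensional case they can therefore be found by repeatedly
removing an open set whose complement has smaller dimension, and finite
type plays no role.
For the converse, we get each of the required trivializing open sets
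from a single element of $A$.
No theory of vector bundles is used anywhere, nor is any result of
\cite{Ph}.
Beyond general facts about C*-algebras and topological spaces, we need
only the classical results recorded in Theorems~\ref{Fell}
and~\ref{Dim}.

We know of no proof of the characterization other than the one in
\cite{Ph}.
An earlier and different structure theorem for subhomogeneous algebras
is due to Vasil'ev \cite{Vs}.
The bundle extension step has since been revisited, for vector bundles by
Rennie and Sims (Theorem~4.1 of \cite{RS}) and for equivariant bundles of
C*-algebras by Chirvasitu (Theorem~A of \cite{Ch}).
The present argument dispenses with that step, and also with the descent
and the subsequent cutting of the extended bundle.

The individual tools are old.
Writing an extension as a pullback goes back to Busby \cite{Bs}, and is
also the mechanism of Lemma~2.11 of \cite{Ph}.
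Lemma~\ref{Cpt} is a form of Hurewicz's compactification theorem
(see \cite{Hr} and Section~1.7 of \cite{En}), for which we include a
direct proof.
The way a cover is made disjoint in Lemma~\ref{Filt} is standard in
dimension theory.
Lemma~\ref{Gen} uses the generic case of the canonical forms for
matrices under unitary similarity; compare \cite{Lt} and \cite{Sr}.
In the converse direction, the partition of the spectrum and the
dimension estimate are essentially those of \cite{Ph}.

Section~1 converts suitable composition series into decompositions.
Section~2 constructs these series and proves the characterization.

Throughout, $\dim$ is covering dimension, with
$\dim (\varnothing) = - 1$.
We apply it only to compact Hausdorff spaces and metrizable spaces,
for which it agrees with the modified covering dimension used in
\cite{Ph}.
Ideals are closed and two sided.
Results in \cite{Ph} are numbered as in the arXiv version.

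\section{Decompositions and composition series}

This section shows that, for a separable unital C*-algebra, having a
\rshd\ is the same as having a finite composition series with subquotients
of the form $C_0 (U, M_n)$.
We begin with the terminology of Definitions~1.1 and~1.2 of \cite{Ph}.

\begin{dfn}\label{RSH}
A {\emph{\rshd}} of a C*-algebra $A$ is an isomorphism
$A \cong R^{(l)}$, where $R^{(0)} = C (X_0, M_{n (0)})$ and
\[
R^{(k)} = \big\{ (b, f) \in R^{(k - 1)} \oplus C (X_k, M_{n (k)})
   \colon \varphi_k (b) = f |_{X_k^{(0)}} \big\}
\]
for $1 \leq k \leq l$.
Here each $X_k$ is compact Hausdorff, $X_k^{(0)} \subset X_k$ is closed
and possibly empty, and
$\varphi_k \colon R^{(k - 1)} \to C \big( X_k^{(0)}, M_{n (k)} \big)$
is a unital homomorphism (zero if $X_k^{(0)} = \varnothing$).
We put $X_0^{(0)} = \varnothing$.
The $X_k$ are the {\emph{base spaces}}, the $n (k)$ are the
{\emph{matrix sizes}}, and $\max_k \dim (X_k)$ is the
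{\emph{topological dimension}}.
\end{dfn}

The zero algebra is recursive subhomogeneous by convention, and from now
on we assume $A \neq 0$.

\begin{dfn}\label{Ser}
An {\emph{untwisted series}} for $A$ is a chain of ideals
\[
A = I_{-1} \supset I_0 \supset \cdots \supset I_l = 0
\]
together with isomorphisms $I_{k - 1} / I_k \cong C_0 (U_k, M_{n (k)})$
for $0 \leq k \leq l$, the spaces $U_k$ being locally compact Hausdorff.
\end{dfn}

Every decomposition gives an untwisted series with
$U_k = X_k \setminus X_k^{(0)}$.
Indeed, the projection $R^{(k)} \to R^{(k - 1)}$ is surjective by
Tietze's theorem and has kernel $C_0 (U_k, M_{n (k)})$, so we can take
$I_k$ to be the kernel of $A \to R^{(k)}$.
To go the other way, we must compactify the spaces $U_k$.

\begin{lem}\label{Cpt}
Let $U$ be a nonempty second countable locally compact Hausdorff space,
and let $S$ be a separable subset of the algebra $\Cb (U)$ of bounded
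continuous functions.
Then $U$ is a dense open subset of a compact metrizable space $X$, with
$\dim (X) \leq \dim (U)$, to which all functions in $S$ extend
continuously.
\end{lem}

\begin{pff}
Put $d = \dim (U)$, and let $s_1, s_2, \dots$ be dense in
$S \cup C_0 (U)$.
We define finite sets $F_1 \subset F_2 \subset \cdots \subset \Cb (U)$,
starting with $F_1 = \{ s_1 \}$.
Suppose $F_k$ is given.
Its members are bounded, so $U$ has a finite open cover such that:
\begin{itemize}
\item[(a)]
Each $f \in F_k$ varies by at most $1 / k$ on each set of the cover.
\end{itemize}
By the definition of $d$, we may refine the cover, keeping it finite,
so that also:
\begin{itemize}
\item[(b)]
Each point lies in at most $d + 1$ sets of the cover.
\end{itemize}
(For $d = \infty$ this is no condition.)
Choose a partition of unity $(g_{k, i})_i$ subordinate to this cover, and
form $F_{k + 1}$ by adjoining $s_{k + 1}$ and the functions $g_{k, i}$
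to $F_k$.

List the elements of $\bigcup_k F_k$ as $f_1, f_2, \dots$.
The unital C*-subalgebra of $\Cb (U)$ which they generate contains
$C_0 (U)$ as an essential ideal.
It is thus $C (X)$ for a compact Hausdorff space $X$ in which $U$ is open
and dense.
This algebra contains $S$, and the topology of $X$ is given by the metric
\[
\rho (x, y)
 = \sum_{j} 2^{- j} \min \big( 1, \, | f_j (x) - f_j (y) | \big).
\]
For fixed $k$, the open sets
$W_{k, i} = \{ x \in X \colon g_{k, i} (x) > 0 \}$
cover $X$, since $\sum_i g_{k, i} = 1$.
Their intersections with the dense set $U$ satisfy (a) and~(b), and hence
so do the sets themselves.
Once $f_1, \dots, f_m \in F_k$, each $W_{k, i}$ has diameter at most
$1 / k + 2^{- m}$.
By the Lebesgue number lemma, any open cover of $X$ is therefore refined
by $(W_{k, i})_i$ for large $k$.
So $\dim (X) \leq d$.
\end{pff}

\begin{prp}\label{Pull}
Let $A$ be a separable unital C*-algebra with an untwisted series in which
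all $U_k$ are nonempty.
Then $A$ has a \rshd\ with the same matrix sizes $n (k)$, in which $X_k$
is a metrizable compactification of $U_k$,
$X_k^{(0)} = X_k \setminus U_k$, and $\dim (X_k) \leq \dim (U_k)$.
\end{prp}

\begin{pff}
Fix $k$, and write $B = A / I_k$ and
$J = I_{k - 1} / I_k = C_0 (U, M_n)$.
Since $J$ is separable, $U$ is second countable.
The multiplier algebra of $J$ is $\Cb (U, M_n)$, so there is a unital
homomorphism $\mu \colon B \to \Cb (U, M_n)$ which is the identity
on $J$.
Apply Lemma~\ref{Cpt} to the matrix entries of the elements of $\mu (B)$,
obtaining $X$, and put $X^{(0)} = X \setminus U$.
We may now regard $\mu$ as a map into $C (X, M_n)$.
It takes $J$ bijectively onto the functions vanishing on $X^{(0)}$, so it
induces a unital homomorphism
$\varphi \colon B / J \to C (X^{(0)}, M_n)$.
Consider the homomorphism
\[
B \longrightarrow
 \big\{ (c, f) \in B / J \oplus C (X, M_n) \colon
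       \varphi (c) = f |_{X^{(0)}} \big\},
\qquad b \mapsto (b + J, \, \mu (b)).
\]
It is injective because $\mu$ is injective on $J$.
If $(b + J, \, f)$ is in the target, then $f - \mu (b)$ vanishes on
$X^{(0)}$, so equals $\mu (b')$ for some $b' \in J$, and $b + b'$ is a
preimage.
The map is thus an isomorphism.

This shows that $A / I_k$ is obtained from $B / J = A / I_{k - 1}$ as in
Definition~\ref{RSH}.
For $k = 0$ the algebra $J = B$ is unital, so $U$ is compact, $X = U$,
and $A / I_0 = C (X, M_n)$.
Since $A / I_l = A$, we are done.
\end{pff}

\section{The characterization}

We now build untwisted series by cutting up the spaces $\Prim_n (A)$,
and deduce the characterization.
First we state the classical results on which the proof depends.

Let $J_n$ be the intersection of the kernels of the irreducible
representations of $A$ of dimension at most $n$, so that
$A = J_0 \supset J_1 \supset \cdots$.
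An {\emph{$M_n$-bundle}} is a locally trivial bundle of C*-algebras with
fiber $M_n$.
It has {\emph{finite type}} if it is trivial over each member of some
finite open cover of its base.
We write $\Gamma_0 (E)$ for the continuous sections of $E$ which vanish
at infinity.

\begin{thm}\label{Fell}
Let $A$ be a separable C*-algebra.
\begin{itemize}
\item[(1)]
For ideals $I \subset I'$, restriction of irreducible representations
gives a homeomorphism from
$\{ P \in \Prim (A) \colon I \subset P, \ I' \not\subset P \}$
to $\Prim (I' / I)$.
\item[(2)]
$\Prim_n (A)$ is second countable, locally compact, and Hausdorff, and
hence is separable and metrizable.
\item[(3)]
The algebras $A / P$, for $P \in \Prim_n (A)$, are the fibers of an
$M_n$-bundle $E_n$ for which the formula $\widehat{a} (P) = a + P$
defines an isomorphism $J_{n - 1} / J_n \to \Gamma_0 (E_n)$.
\end{itemize}
\end{thm}

For (1) and~(2), see 3.2.1, 3.3.4, 3.6.3, and~3.6.4 of \cite{Dx}.
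Part~(3) is Theorem~3.2 of \cite{Fl} (see also \cite{TT}), applied to the
$n$-homogeneous algebra $J_{n - 1} / J_n$.
The bundle $E_n$ is the ``induced continuous field'' of \cite{Ph}.
Note that $\widehat{a}$ is a continuous section of $E_n$ for
{\emph{every}} $a \in A$.
Indeed, near any given point it agrees with $\widehat{a b}$, where
$b \in J_{n - 1}$ is chosen so that $\widehat{b} = 1$ near that point.

\begin{thm}\label{Dim}
Let $Y$ be a separable metrizable space.
\begin{itemize}
\item[(1)]
If $\dim (Y) \leq d < \infty$, then the open sets $W$ with
$\dim (\partial W) \leq d - 1$ form a base for the topology of $Y$.
\item[(2)]
If $Y$ is a countable union of closed sets of dimension at most $d$,
then $\dim (Y) \leq d$.
\item[(3)]
If $Z \subset Y$, then $\dim (Z) \leq \dim (Y)$.
\end{itemize}
\end{thm}

Part~(1) expresses the equality of covering dimension and small inductive
dimension, Theorem~1.7.7 of \cite{En}.
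Given this, (2) and~(3) are Theorems~1.5.3 and~1.1.2 of \cite{En}.
For closed $Z$, part~(3) is immediate from the definition and does not
need metrizability.

\begin{dfn}\label{DFilt}
A {\emph{trivializing filtration}} for an $M_n$-bundle $E$ over $Y$ is a
chain of closed sets
$\varnothing = Y_{-1} \subset Y_0 \subset \cdots \subset Y_r = Y$
such that $E$ is trivial over each $Y_j \setminus Y_{j - 1}$.
\end{dfn}

\begin{lem}\label{Filt}
Let $E$ be an $M_n$-bundle over a separable metrizable space $Y$.
\begin{itemize}
\item[(1)]
If $E$ has finite type, then it has a trivializing filtration.
\item[(2)]
If $\dim (Y) \leq d < \infty$, then $E$ has a trivializing filtration
with $r = d$ and $\dim (Y_j) \leq j$ for all $j$.
\end{itemize}
\end{lem}

\begin{pff}
For~(1), let $V_0, \dots, V_r$ be a trivializing open cover, and put
$Y_j = Y \setminus \bigcup_{i > j} V_i$.
Then $Y_j \setminus Y_{j - 1} \subset V_j$.

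We prove~(2) by induction on $d$, the case $d = - 1$ being trivial.
By Theorem~\ref{Dim}~(1), there is a countable open cover
$W_1, W_2, \dots$ of $Y$ such that $E$ is trivial over each $W_i$ and
$\dim (\partial W_i) \leq d - 1$.
The sets $W_i \setminus \bigcup_{m < i} \overline{W}_m$ are open and
disjoint, so $E$ is trivial over their union.
Let $Z$ be the complement of this union.
If $z \in Z$ and $i$ is least with $z \in W_i$, then
$z \in \overline{W}_m \setminus W_m$ for some $m < i$.
Thus $Z = \bigcup_m (Z \cap \partial W_m)$, and $\dim (Z) \leq d - 1$ by
Theorem~\ref{Dim}~(2) and~(3).
Apply the induction hypothesis to $E |_Z$, and append $Y_d = Y$.
\end{pff}

\begin{prp}\label{Dec}
Let $A$ be a separable unital C*-algebra with no irreducible
representation of dimension greater than $N$.
Suppose that $(Y_{n, j})_j$ is a trivializing filtration for $E_n$, for
$1 \leq n \leq N$.
Then $A$ has a \rshd\ with one base space for each nonempty set
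$U_{n, j} = Y_{n, j} \setminus Y_{n, j - 1}$, taken in the lexicographic
order of the pairs $(n, j)$.
This base space is a metrizable compactification of $U_{n, j}$ of
dimension at most $\dim (Y_{n, j})$, it is attached along the complement
of $U_{n, j}$, and its matrix size is $n$.
\end{prp}

\begin{pff}
As $j$ increases, the ideals of sections vanishing on $Y_{n, j}$ decrease
from $\Gamma_0 (E_n) = J_{n - 1} / J_n$ to zero.
Restriction of sections identifies the successive quotients with
\[
\Gamma_0 \big( E_n |_{U_{n, j}} \big) \cong C_0 (U_{n, j}, M_n).
\]
(For surjectivity, extend a section by zero to the closed set $Y_{n, j}$,
and then to $\Prim_n (A)$ using Tietze's theorem and a partition of
unity.)
Since $J_0 = A$ and $J_N = 0$, the inverse images in $A$ of all these
ideals form an untwisted series.
Delete repetitions, and apply Proposition~\ref{Pull} and
Theorem~\ref{Dim}~(3).
\end{pff}

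To prove that finite type is necessary, we need a way to produce
trivializations over open sets.

\begin{dfn}\label{DGen}
Let $c$ be an element of a C*-algebra isomorphic to $M_n$.
We call $c$ {\emph{generic}} if $c + c^*$ has $n$ distinct eigenvalues
and its spectral projections $p_1, \dots, p_n$, listed in order of
increasing eigenvalue, satisfy $p_j c p_1 \neq 0$ for all $j$.
\end{dfn}

Positive multiples of generic elements are generic.
An example of a generic matrix is
$c_n = {\mathrm{diag}} (1, 2, \dots, n) + i w$, where every entry of $w$
is $1$.

\begin{lem}\label{Gen}
Let $s$ be a continuous section of an $M_n$-bundle $E$.
Then the set $V$ of points at which $s$ is generic is open, and $E$ is
trivial over $V$.
\end{lem}

\begin{pff}
For generic $c$, put $v_j = \| p_j c p_1 \|^{-1} p_j c p_1$.
The $p_j$ are orthogonal and have rank one, so
$v_j^* v_k = \delta_{j, k} p_1$ and $v_j v_j^* = p_j$.
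Thus the elements $e_{j, k} (c) = v_j v_k^*$ form a system of matrix
units which is determined by $c$ alone.
Among selfadjoint matrices, those with distinct eigenvalues form an open
set on which $p_1, \dots, p_n$ vary continuously.
So the generic matrices form an open set on which the $e_{j, k}$ are
continuous.
Working in local trivializations, we conclude that $V$ is open and that
the sections $y \mapsto e_{j, k} (s (y))$ are continuous on $V$.
They trivialize $E |_V$.
\end{pff}

Here are the two forms of the characterization, Theorems~2.15 and~2.16
of \cite{Ph}.

\begin{thm}\label{FT}
For a separable unital C*-algebra $A$ and an integer $N \geq 1$, these
conditions are equivalent:
\begin{itemize}
\item[(1)]
Some \rshd\ of $A$ has all matrix sizes at most $N$.
\item[(2)]
There is a decomposition as in~(1) with second countable base spaces.
\item[(3)]
No irreducible representation of $A$ has dimension greater than $N$, and
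the bundles $E_1, \dots, E_N$ have finite type.
\end{itemize}
\end{thm}

\begin{thm}\label{FD}
For a separable unital C*-algebra $A$ and integers $N \geq 1$ and
$d \geq 0$, these conditions are equivalent:
\begin{itemize}
\item[(1)]
Some \rshd\ of $A$ has all matrix sizes at most $N$ and topological
dimension at most $d$.
\item[(2)]
There is a decomposition as in~(1) with second countable base spaces.
\item[(3)]
No irreducible representation of $A$ has dimension greater than $N$, and
the spaces $\Prim_1 (A), \dots, \Prim_N (A)$ have dimension at most $d$.
\end{itemize}
\end{thm}

{\emph{Proof of Theorems~\ref{FT} and~\ref{FD}:}}
In each theorem, $(3) \Rightarrow (2)$ is Proposition~\ref{Dec} combined
with the appropriate part of Lemma~\ref{Filt}, and (2) contains~(1).

Assume~(1), and take the untwisted series $(I_k)$ associated with the
decomposition, so that $U_k = X_k \setminus X_k^{(0)}$.
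Each primitive ideal contains $I_k$ but not $I_{k - 1}$ for exactly one
$k$.
Thus Theorem~\ref{Fell}~(1) partitions $\Prim (A)$ into homeomorphic
copies of the spaces $U_k$, the representation corresponding to
$x \in U_k$ being given on $I_{k - 1} / I_k$ by evaluation at $x$.
This representation has dimension $n (k) \leq N$, and
\[
\Prim_n (A) = \bigcup_{n (k) = n} U_k.
\]
Each $U_k$ is second countable and locally compact, and so is
$\sigma$-compact.

For Theorem~\ref{FT}, fix $n$.
For each $k$ with $n (k) = n$, choose a strictly positive function
$h_k \in C_0 (U_k)$, and lift the element
$h_k c_n \in C_0 (U_k, M_n)$ to $a_k \in I_{k - 1}$.
The section $\widehat{a}_k$ of $E_n$ is generic at every point of $U_k$.
By Lemma~\ref{Gen}, $E_n$ is trivial over an open subset of
$\Prim_n (A)$ containing $U_k$.
These finitely many open sets cover $\Prim_n (A)$, so $E_n$ has finite
type.

For Theorem~\ref{FD}, write each $U_k$ as a countable union of compact
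sets.
These sets are closed in $X_k$, so have dimension at most $d$.
They are also closed in the Hausdorff space $\Prim_{n (k)} (A)$.
Theorem~\ref{Dim}~(2) now gives $\dim (\Prim_n (A)) \leq d$ for all $n$.
\QED

\medskip

The applications to cancellation in Section~4 of \cite{Ph} use some
further properties of the decomposition, listed in Proposition~2.13
there.
Our construction has these properties too, and it also bounds the number
of base spaces.

\begin{cor}\label{Extra}
Let $A$ be a separable unital C*-algebra satisfying the conditions of
Theorem~\ref{FT}, and put $d_n = \dim (\Prim_n (A))$.
Then $A$ has a \rshd\ with metrizable base spaces such that:
\begin{itemize}
\item[(1)]
The matrix sizes $n (k)$ are nondecreasing in $k$.
\item[(2)]
For every $k$, we have $\dim (X_k) \leq d_{n (k)}$, and $X_k^{(0)}$ is
nowhere dense in $X_k$.
\item[(3)]
At most $d_n + 1$ base spaces have matrix size $n$.
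\end{itemize}
In particular, $N (d + 1)$ base spaces suffice in Theorem~\ref{FD}~(2).
\end{cor}

\begin{pff}
Apply Proposition~\ref{Dec}, taking the filtration for $E_n$ from
Lemma~\ref{Filt}~(2), with $d = d_n$, when $d_n < \infty$, and from
Lemma~\ref{Filt}~(1) otherwise.
\end{pff}

\end{document}
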